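\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Proof{\medskip\noindent{\it Proof. }}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ov}{\overline}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\newcommand{\Ls}{L^2_{\mathrm{sym}}}
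\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Unitarity of the Toda SoV transform\\[1mm] by translation invariance}

\vspace{25pt}
{\bf Abstract}

\vspace{10pt}
\parbox{12.5cm}{\small
The variables of the quantum Toda chain are separated by an integral transform whose kernel is a
$GL(N,\R)$ Whittaker function. We give a short, self-contained proof that this transform is unitary.
A single shift of contour shows that the spectral norm of a test function does not depend on how far
the last particle is moved from the others. The norm can therefore be computed at infinite distance,
where it reduces to the norm for one particle fewer. This proves completeness, and orthogonality
follows by a soft spectral argument. Only the Mellin--Barnes recursion for the kernel is used.
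No Gustafson or Stade integral, Gauss--Givental representation or group theory is needed.}
\end{center}

\vspace{15pt}

\section*{Introduction}

The quantum separation of variables (SoV) replaces a many-body spectral problem by a difference
equation in one variable. The replacement is carried out by an integral transform, and the two problems
are equivalent only if this transform is unitary. The Toda chain is the basic model for which the
question arises. Unitarity is known there, but the available proofs rest either on harmonic analysis on
$GL(N,\R)$ or on exact multiple integrals and their singular limits. The purpose of this paper is to
show that neither is necessary.

\subsubsection*{The quantum Toda chain}

Following Gutzwiller \cite{Gut} and Sklyanin \cite{Skl}, one separates the variables of the closed chain
with $N+1$ particles by expanding in the eigenfunctions $\vp_{\by}(\bx)$ of the open chain with $N$
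particles. Kharchev and Lebedev \cite{KL} constructed these functions recursively.

Throughout, $n=N-1$. The vectors $\bx=(\bx',x_N)$ and $\by$ have $N$ entries, while $\bx'$ and $\bw$
have $n$ entries. We write $\ov{\by}$ for the sum of the entries of $\by$, and $*$ for complex conjugation.
For $\hbar>0$, the Sklyanin measure in $N$ variables is
\begin{equation}\label{mu}
\dd\mu(\by)=\mu(\by)\,\dd^Ny\,,\qquad
\mu(\by)=\frac{1}{(2\pi\hbar)^N}\prod_{a\neq b}\Gamma^{-1}\Big(\frac{y_a-y_b}{i\hbar}\Big)\,.
\end{equation}
The same letter is used for any number of variables. One sets $\vp_y(x)=\e^{ixy/\hbar}$ for $N=1$, and then
\begin{equation}\label{MB}
\vp_{\by}(\bx)=\int\limits_{(\R-i\alpha)^n}\e^{\frac{i}{\hbar}(\ov{\by}-\ov{\bw})x_N}\,\vp_{\bw}(\bx')
\prod_{a=1}^{n}\prod_{b=1}^{N}\Big\{\hbar^{\frac{i}{\hbar}(w_a-y_b)}\,
\Gamma\Big(\frac{y_b-w_a}{i\hbar}\Big)\Big\}\,\frac{\dd\mu(\bw)}{n!}\,,
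\end{equation}
where the line $\R-i\alpha$ passes below all the $y_b$. The SoV transform of a symmetric function $F$ is
\begin{equation}\label{U}
\U_N[F](\bx)=\frac{1}{\sqrt{N!}}\int_{\R^N}\vp_{\by}(\bx)\,F(\by)\,\dd\mu(\by)\,.
\end{equation}
The system $\{\vp_{\by}\}$ is called orthogonal if $\U_N$ is an isometry, and complete if the adjoint of
$\U_N$ is an isometry.

\subsubsection*{Earlier proofs of orthogonality and completeness}

Kostant \cite{Kos} identified the eigenfunctions of the open chain with Whittaker functions. In that
setting, orthogonality goes back to Semenov-Tian-Shansky \cite{STS1}, and completeness is part of
Wallach's Whittaker--Plancherel theorem \cite{W1,W2}. Wallach has also given a separate proof of the
spherical case \cite{W3}. It starts from Harish-Chandra's Plancherel theorem and from the holomorphic
continuation of Jacquet integrals. Goldfeld and Kontorovich \cite{GK} sketched, for $GL(3)$, a derivation
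of the inversion formula from Stade's evaluation of a Rankin--Selberg integral.

The first complete proof within the quantum inverse scattering method is due to Kozlowski \cite{K1}.
He obtains orthogonality from the Gauss--Givental representation of $\vp_{\by}$, by making rigorous the
exchange relations of \cite{DKoM,Sil}. This representation is matched with \eqref{MB} by means of an
integral of Gustafson \cite{Gus}. Completeness is then extracted from orthogonality through two successive
limits in singular multiple integrals. Related models were treated in \cite{DKM1,SS}.

The shortest earlier route that we know is that of Derkachov, Kozlowski and Manashov \cite{DKM2}; see also
\cite{Man}. They evaluate the relevant scalar products by Gustafson's integral and by a degeneration of it.
They then identify two limits of products of Gamma functions with multidimensional delta functions.
Their paper outlines this formally for the Toda chain and carries it out for $SL(2,\R)$ spin chains.
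The recent heuristic treatment of the $BC$ chain in \cite{BDK} again uses both integral representations.

\subsubsection*{The main result of the paper}

We give a new proof of the main theorem of \cite{K1}.

\medskip
\noindent{\bf Theorem.}
{\it Let $N\geq1$ and $\hbar>0$. The transform \eqref{U}, defined on smooth, compactly supported, symmetric
functions, extends to a unitary map $\U_N:\Ls(\R^N,\dd\mu)\to L^2(\R^N,\dd^Nx)$.}
\medskip

We work with the transposed transform $\V_N$, applied to $f\in\Cc(\R^N)$. The proof has three steps.
\begin{itemize}
\item The norm of $\V_N[f]$ does not change when $f$ is translated in the variables $\bx'$, with $x_N$ held
fixed. This comes from the symmetry of one difference operator with respect to $\mu$.
\item When the translation tends to infinity, the last particle becomes free. By induction on $N$,
the norm tends to that of $f$. Hence $\V_N$ is an isometry.
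\item The kernel of $\U_N$ is stable under cutting off the energy, and it contains no non-zero function
of compact support. Hence it is trivial.
\end{itemize}
No multiple integral has to be evaluated in closed form, and no delta sequence appears. The asymptotics of
$\vp_{\by}$ are needed only along one direction, and only for bounded $\bx$ and $\by$. Beyond Stirling's
formula, we use only textbook real, complex and functional analysis.

Several ingredients are not new, although we prove all of them. Proposition \ref{P:eq} and its proof are
those of Kharchev and Lebedev \cite{KL}; for the dual equations see also \cite{Ba}. Bounds such as
Proposition \ref{P:bound}, and inequalities such as Lemma \ref{L:ineq}, appear in \cite{GKL,IS,K2}.
The residue computation in Proposition \ref{P:as} is a one-step version of those in \cite{KL} and
\cite[Appendix A]{K1}. That the symmetry of the shift operators dictates the measure is Sklyanin's
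observation \cite{Skl}; see also \cite{STS2}. The closest precedent in spirit is Cherednik's proof of the
Harish-Chandra inversion formula through difference operators in the spectral variable \cite{Ch}.
Reading off a spectral measure from functions sent to infinity is a standard device of scattering theory,
used for instance in \cite{SV}. What we have not found in the literature is the exact invariance of
Proposition \ref{P:inv}, used as the induction step, and the resulting proof of the theorem.

\medskip
Section \ref{S:kernel} collects three properties of the kernel. Section \ref{S:iso} proves that $\V_N$ is an
isometry, and Section \ref{S:unit} deduces the theorem. Two elementary lemmas are proved in the appendix.

\section{The kernel of the transform}\label{S:kernel}

Let $\one=(1,\dots,1)$, let $\be_j$ be the $j$-th basis vector, and let $\by^{(j)}$ be $\by$ with its $j$-th
entry removed. An immediate induction on \eqref{MB} gives
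\begin{equation}\label{cov}
\vp_{\by}(\bx+t\one)=\e^{it\ov{\by}/\hbar}\,\vp_{\by}(\bx)\,,\qquad t\in\R\,.
\end{equation}
Replace $\by,\bw$ by $\hbar\by,\hbar\bw$ in \eqref{MB}. The powers of $\hbar$ become
$\hbar^{-in(\ov{\by}-\ov{\bw})}\,\hbar^{i\ov{\bw}}$. By \eqref{cov} and induction, $\vp_{\hbar\by}(\bx)$ is
therefore the $\hbar=1$ function $\vp_{\by}$ evaluated at $\bx+\bc$, where $c_a=(N+1-2a)\ln\hbar$.
The same scaling removes $\hbar$ from $\dd\mu$. So it suffices to treat the case $\hbar=1$, as we do from
now on.

\subsection{The Mellin--Barnes integral and its decay}

The recursion now reads
\begin{equation}\label{rec}
\vp_{\by}(\bx)=\int\limits_{(\R-i\alpha)^n}K(\bw|\by)\,\vp_{\bw}(\bx')\,\frac{\dd\mu(\bw)}{n!}\,,\qquad
K(\bw|\by)=\e^{i(\ov{\by}-\ov{\bw})x_N}\prod_{a=1}^n\prod_{b=1}^N\Gamma\big(i(w_a-y_b)\big)\,.
\end{equation}
By the reflection formula,
\begin{equation}\label{sinh}
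\mu(\by)=\frac{\Delta(\by)}{(2\pi)^N}\prod_{a<b}\frac{\sinh\pi(y_a-y_b)}{\pi}\,,\qquad
\Delta(\by)=\prod_{a<b}(y_a-y_b)\,.
\end{equation}
Put $d(\by)=\sum_{a<b}|\Re(y_a-y_b)|$. We write $F\lesssim G$ if $|F|\leq C(1+|\by|+|\bw|)^M\,G$ whenever
$\bx$, $\Im\by$ and $\Im\bw$ stay in bounded sets, with constants $C,M$ that may depend on these sets.
Thus $\mu$ and $\mu/\Delta$ are entire and $\lesssim\e^{\pi d}$.

Away from the poles, Stirling's formula bounds $|\Gamma(s+it)|$ by $C(1+|t|)^M\e^{-\pi|t|/2}$ for bounded
$s$. Together with Lemma \ref{L:ineq}, this gives
\begin{equation}\label{Kb}
K(\bw|\by)\lesssim\exp\Big\{-\frac{\pi}{2}d(\by)-\frac{\pi}{2}d(\bw)
-\pi\big(\|\Re\bw\|_\infty-\|\Re\by\|_\infty\big)_+\Big\}\,,
\end{equation}
as long as the arguments of the Gamma functions keep a fixed distance from the poles.

\begin{prop}\label{P:bound}
The function $\vp_{\by}(\bx)$ does not depend on $\alpha$. It is smooth in $\bx$, and entire and symmetric in
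$\by$. For every multi-index $\beta$, one has $\partial_{\bx}^\beta\vp_{\by}(\bx)\lesssim\e^{-\pi d(\by)/2}$.
\end{prop}

\Proof
This is clear for $N=1$. Assume it for $n$ variables. In the integrand of \eqref{rec}, the three exponential
factors involving $d(\bw)$ cancel. So the integrand and each of its $\bx$-derivatives are
\[
\lesssim\exp\Big\{-\frac{\pi}{2}d(\by)-\pi\big(\|\Re\bw\|_\infty-\|\Re\by\|_\infty\big)_+\Big\}\,.
\]
This decays exponentially in $\Re\bw$, locally uniformly in $\bx$ and $\by$. Smoothness, holomorphy and the
independence of $\alpha$ follow, and the symmetry is manifest. For $\|\Im\by\|_\infty\leq h$, take
$\alpha=h+1$. Integrating the above bound over $\bw$ then costs only a power of $1+|\by|$. \qed

\subsection{Differential and difference equations}

Let $p_a=-i\partial_{x_a}$. Define differential operators by $A_0=1$, $A_1(\la)=\la-p_1$ and
\begin{equation}\label{A}
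A_N(\la)=(\la-p_N)\,A_{N-1}(\la)-\e^{x_N-x_{N-1}}A_{N-2}(\la)\,.
\end{equation}
Define difference operators in the spectral variables by
\[
D^{\pm}(\la)F(\by)=\sum_{j=1}^N F(\by\pm i\be_j)\prod_{k\neq j}\frac{\la-y_k}{\pm i(y_k-y_j)}\,.
\]
These two operators are transposes of each other with respect to $\mu$.

\begin{lemma}\label{L:parts}
Let $\alpha\in\R$, and let $F,G$ be holomorphic near the tube $\max_a|\Im y_a+\alpha|\leq1$. Assume that, in
this tube, $\e^{\pi d/2}F$ grows at most polynomially and $\e^{\pi d/2}G$ decays faster than any power. Then
\[
\int_{(\R-i\alpha)^N}G\cdot D^+(\la)F\;\dd\mu=\int_{(\R-i\alpha)^N}F\cdot D^-(\la)G\;\dd\mu\,.
\]
\end{lemma}

\Proof
By \eqref{sinh}, the function
\[
\nu_j(\by)=\frac{\mu(\by)}{\prod_{k\neq j}i(y_k-y_j)}
=\frac{\mu(\by^{(j)})}{2\pi}\prod_{k\neq j}\frac{\sinh\pi(y_k-y_j)}{i\pi}
\]
is entire, is $\lesssim\e^{\pi d}$, and satisfies $\nu_j(\by-i\be_j)=(-1)^{N-1}\nu_j(\by)$.
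The $j$-th term on the left is the integral of
$G(\by)F(\by+i\be_j)\,\nu_j(\by)\prod_{k\neq j}(\la-y_k)$. Lowering the contour of $y_j$ by $i$ turns it into
the $j$-th term on the right. \qed

\begin{prop}\label{P:eq}
One has
\begin{align}
A_N(\la)\,\vp_{\by}&=\prod_{b=1}^N(\la-y_b)\cdot\vp_{\by}\,,\label{eig}\\
\e^{-x_N}A_{N-1}(\la)\,\vp_{\by}&=D^+(\la)\,\vp_{\by}\,,\label{dual}
\end{align}
the second identity for pairwise distinct $y_b$.
\end{prop}

\Proof
Both identities are clear for $N=1$. Assume them for $n$ variables, and take $\alpha>\|\Im\by\|_\infty+1$.
Put $s(\la)=\prod_a(\la-w_a)$ and $t(\la)=\prod_b(\la-y_b)$. We say that an operation \emph{inserts} a factor
if it multiplies the integrand of \eqref{rec} by that factor. For example, $A_n(\la)$ inserts $s(\la)$.

The shift $\by\mapsto\by+i\be_j$ inserts $\e^{-x_N}\prod_a i(w_a-y_j)$. Hence $D^+(\la)$ inserts
\[
\e^{-x_N}\sum_{j=1}^Ns(y_j)\prod_{k\neq j}\frac{\la-y_k}{y_j-y_k}=\e^{-x_N}s(\la)\,,
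\]
by Lagrange interpolation. This proves \eqref{dual}.

The first term of \eqref{A} inserts $(\la-\ov{\by}+\ov{\bw})\,s(\la)$. By induction, the second term replaces
$\vp_{\bw}$ by $-\e^{x_N}D^+(\la)\vp_{\bw}$. By \eqref{Kb} and Lemma \ref{L:parts}, applied in the variables
$\bw$, we may instead replace $K$ by $-\e^{x_N}D^-(\la)K$. Since
$K(\bw-i\be_j|\by)=i^N\e^{-x_N}\,t(w_j)\,K(\bw|\by)$, the operator $A_N(\la)$ inserts
\[
(\la-\ov{\by}+\ov{\bw})\,s(\la)+\sum_{j=1}^nt(w_j)\prod_{k\neq j}\frac{\la-w_k}{w_j-w_k}\,.
\]
This polynomial equals $t(\la)$, because it has the same two leading coefficients and the same values at
$w_1,\dots,w_n$. This proves \eqref{eig}. \qed

Write $A_N(\la)=\la^N-\la^{N-1}H_1+\la^{N-2}H_2-\cdots$. By \eqref{eig}, $H_k$ multiplies $\vp_{\by}$ by the
$k$-th elementary symmetric polynomial of $\by$. By \eqref{A}, $H_1=\sum_ap_a$ and
$H_2=\sum_{a<b}p_ap_b-\sum_a\e^{x_{a+1}-x_a}$. In particular, the Hamiltonian $H=H_1^2-2H_2$ satisfies
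\begin{equation}\label{H}
H=-\sum_{a=1}^N\partial_{x_a}^2+2\sum_{a=1}^{N-1}\e^{x_{a+1}-x_a}\,,\qquad
H\vp_{\by}=\Big(\sum_{b=1}^Ny_b^2\Big)\,\vp_{\by}\,.
\end{equation}

\subsection{Separation of the last particle}

Put $\gamma_j(\by)=\prod_{k\neq j}\Gamma\big(i(y_k-y_j)\big)$. For real $\by$, the definition \eqref{mu} gives
\begin{equation}\label{cfun}
|\gamma_j(\by)|^2\,\mu(\by)=\frac{\mu(\by^{(j)})}{2\pi}\,.
\end{equation}

\begin{prop}\label{P:as}
Let $N\geq2$. Uniformly for $R\geq0$, for bounded $\bx$, and for bounded real $\by$ with distinct entries,
\[
\vp_{\by}(\bx'+R\one,x_N)=\sum_{j=1}^N\e^{iR(\ov{\by}-y_j)}\,\gamma_j(\by)\,\vp_{\by^{(j)}}(\bx')\,\e^{iy_jx_N}
+\mathrm{O}\Big(\frac{\e^{-R/2}}{|\Delta(\by)|}\Big)\,.
\]
\end{prop}

\Proof
Take $\alpha=1/2$. By \eqref{cov}, the translation inserts $\e^{iR\ov{\bw}}$ into \eqref{rec}. Write the
resulting integrand as
\[
\e^{iR\ov{\bw}}\,\Phi(\bw)\,\frac{\Delta(\bw)}{\prod_{a,b}(w_a-y_b)}\,,\qquad
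\Phi(\bw)=K(\bw|\by)\prod_{a,b}(w_a-y_b)\cdot\vp_{\bw}(\bx')\,\frac{\mu(\bw)}{n!\,\Delta(\bw)}\,.
\]
Since $z\Gamma(z)=\Gamma(z+1)$, the function $\Phi$ is holomorphic near the tube $\|\Im\bw\|_\infty\leq1/2$.
The estimates leading to Proposition \ref{P:bound} show that $\Phi=\mathrm{O}(\e^{-\|\Re\bw\|_\infty})$
there, uniformly for bounded $\bx$ and $\by$.

Expand the rational factor into partial fractions in each $w_a$. For a map
$\sigma:\{1,\dots,n\}\to\{1,\dots,N\}$, the coefficient of $\prod_a(w_a-y_{\sigma(a)})^{-1}$ is
\[
\frac{\Delta(y_{\sigma(1)},\dots,y_{\sigma(n)})}{\prod_a\prod_{b\neq\sigma(a)}(y_{\sigma(a)}-y_b)}\,.
\]
It equals $\pm1/\Delta(\by)$ if $\sigma$ is injective, and zero otherwise. In each term, raise all the
contours to $\R+i/2$. Every variable then contributes either the residue at its single pole, or an integral
along a line on which $|\e^{iRw_a}|=\e^{-R/2}$ and $|w_a-y_{\sigma(a)}|\geq1/2$. So every contribution that
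still contains an integral is $\mathrm{O}(\e^{-R/2}/|\Delta(\by)|)$.

What remains is $(2\pi i)^n$ times the sum of the iterated residues of the integrand at the points
$w_a=y_{\sigma(a)}$, with $\sigma$ injective. Let $j$ be the index omitted by $\sigma$. At such a point, the
$n$ singular Gamma functions in $K$ each have residue $-i$. Those with $b=j$ give $\gamma_j(\by)$, and the
others give $(2\pi)^{-n}/\mu(\by^{(j)})$. Each of the $n!$ maps omitting $j$ therefore contributes $1/n!$
times the $j$-th term of the stated sum. \qed

\section{Isometric character of the transposed transform}\label{S:iso}

For $f\in\Cc(\R^N)$, define the entire symmetric function
\[
\V_N[f](\by)=\frac{1}{\sqrt{N!}}\int_{\R^N}\vp_{\by}(\bx)\,f(\bx)\,\dd^Nx\,.
\]
Let ${}^{\mathrm t}$ denote the formal transpose of a differential operator. By Proposition \ref{P:eq},
\begin{equation}\label{inter}
\V_N[Hf]=\Big(\sum_by_b^2\Big)\,\V_N[f]\,,\qquad
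\V_N\big[A_n(\la)^{\mathrm t}\,\e^{-x_N}f\big]=D^+(\la)\,\V_N[f]\,.
\end{equation}
Applying the operators $H_k^{\mathrm t}$ shows likewise that $\V_N[\Cc(\R^N)]$ is stable under multiplication
by symmetric polynomials.

Apply Proposition \ref{P:bound} to $\V_N[H^mf]$, with $m$ large. Since $|\sum_by_b^2|\geq|\by|^2/2$ for large
$\by$ with bounded imaginary part, we obtain, for every $k$ and for bounded $\Im\by$,
\begin{equation}\label{decay}
|\V_N[f](\by)|\leq C_k\,(1+|\by|)^{-k}\,\e^{-\pi d(\by)/2}\,.
\end{equation}
If $f$ is supported in a fixed compact set, then $C_k$ is controlled by finitely many derivatives of $f$.
Hence $\V_N$ maps $\Cc(\R^N)$ continuously into $\Ls(\R^N,\dd\mu)$. We denote the norm of the latter space by
$\|\cdot\|_\mu$.

\subsection{Translation invariance}

For $N\geq2$ and $R\in\R$, put $f_R(\bx)=f(\bx'-R\one,x_N)$.

\begin{prop}\label{P:inv}
For $f\in\Cc(\R^N)$, the norm $\|\V_N[f_R]\|_\mu$ does not depend on $R$.
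\end{prop}

\Proof
Let $B(f,g)=\int_{\R^N}\V_N[f]\,\V_N[g]^*\,\dd\mu$. By \eqref{decay}, Lemma \ref{L:parts} applies with
$\alpha=0$, $F=\V_N[f]$ and $G(\by)=\V_N[g](\by^*)^*$. For real $\la$ and $\by$, one has
$D^-(\la)G=(D^+(\la)\V_N[g])^*$. In view of \eqref{inter}, the lemma thus states that
\[
B\big(A_n(\la)^{\mathrm t}\,\e^{-x_N}f\,,\,g\big)=B\big(f\,,\,A_n(\la)^{\mathrm t}\,\e^{-x_N}g\big)\,,
\qquad\la\in\R\,.
\]
Now $A_n(\la)^{\mathrm t}=\la^n+\la^{n-1}P+\cdots$, with $P=p_1+\dots+p_n$. Comparing the two leading
coefficients shows that both $\e^{-x_N}$ and $P\e^{-x_N}$ are symmetric for $B$. Since $P$ commutes with
$\e^{-x_N}$, it follows that
\[
B(P\e^{-x_N}f,g)=B(f,\e^{-x_N}Pg)=B(\e^{-x_N}f,Pg)\,.
\]
Every test function has the form $\e^{-x_N}f$, so $P$ itself is symmetric for $B$. Finally,
$\partial_Rf_R=-iPf_R$ in $\Cc(\R^N)$, whence
\[
\partial_RB(f_R,f_R)=-iB(Pf_R,f_R)+iB(f_R,Pf_R)=0\,.
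\]
\qed

\subsection{The norm at infinite distance}

\begin{theorem}\label{T:iso}
For every $f\in\Cc(\R^N)$, one has $\|\V_N[f]\|_\mu=\|f\|_{L^2}$. Consequently, $\V_N$ extends to an
isometry from $L^2(\R^N,\dd^Nx)$ into $\Ls(\R^N,\dd\mu)$.
\end{theorem}

\Proof
For $N=1$, this is Plancherel's theorem. Let $N\geq2$, and assume the result for $n$ variables.

We first show that no mass escapes to large $\by$ as $R\to+\infty$. Put $h=2\e^{x_N-x_n}f$ and $g=Hf-h$.
By \eqref{H}, $Hf_R=g_R+\e^{-R}h_R$. For $R\geq0$, Proposition \ref{P:inv} therefore gives
\[
\big\||\by|^2\,\V_N[f_R]\big\|_\mu=\|\V_N[Hf_R]\|_\mu\leq\|\V_N[g]\|_\mu+\|\V_N[h]\|_\mu=:C\,.
\]
Using Proposition \ref{P:inv} once more, we obtain, for all $r>0$ and $R\geq0$,
\begin{equation}\label{tight}
0\leq\|\V_N[f]\|_\mu^2-\int_{|\by|\leq r}|\V_N[f_R]|^2\,\dd\mu\leq C^2r^{-4}\,.
\end{equation}

On the ball $|\by|\leq r$, Proposition \ref{P:as} gives
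\[
\V_N[f_R](\by)=\sum_{j=1}^N\e^{iR(\ov{\by}-y_j)}\,G_j(\by)+\mathrm{O}\Big(\frac{\e^{-R/2}}{|\Delta(\by)|}\Big)\,,
\]
where
\[
G_j(\by)=\frac{\gamma_j(\by)}{\sqrt N}\int_\R\e^{iy_jx_N}\,\V_n[f(\cdot,x_N)](\by^{(j)})\,\dd x_N\,.
\]
By \eqref{cfun}, Plancherel's theorem in $y_j$ and the induction hypothesis,
\[
\int_{\R^N}|G_j|^2\,\dd\mu=\frac1N\int_\R\big\|\V_n[f(\cdot,x_N)]\big\|_\mu^2\,\dd x_N=\frac1N\,\|f\|_{L^2}^2\,.
\]
By \eqref{sinh}, $\mu/\Delta^2$ is bounded on the ball, so the remainder tends to zero there in
$L^2(\dd\mu)$. For $j\neq k$, the cross terms $\e^{iR(y_k-y_j)}G_jG_k^*$ have integrals tending to zero, by the
Riemann--Lebesgue lemma. Letting $R\to+\infty$ in \eqref{tight} thus yields
\[
0\leq\|\V_N[f]\|_\mu^2-\sum_{j=1}^N\int_{|\by|\leq r}|G_j|^2\,\dd\mu\leq C^2r^{-4}\,.
\]
It remains to let $r\to\infty$. \qed

\section{Unitarity of the $\U_N$ transform}\label{S:unit}

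For $F\in\Ls(\R^N,\dd\mu)$, define $\U_N[F]=(\V_N^\dagger[F^*])^*$. This is the unique element of
$L^2(\R^N,\dd^Nx)$ such that
\begin{equation}\label{transp}
\int_{\R^N}\U_N[F]\,f\;\dd^Nx=\int_{\R^N}F\,\V_N[f]\;\dd\mu\qquad\text{for all }f\in\Cc(\R^N)\,.
\end{equation}
For compactly supported $F$, Fubini's theorem shows that it is given by the integral \eqref{U}. So we have
constructed the bounded extension of \eqref{U}. The adjoint of an isometry is onto, and is isometric on the
orthogonal complement of its kernel. The main theorem is therefore a consequence of Theorem \ref{T:iso} and of
the following statement.

\begin{theorem}
The map $\U_N$ is injective on $\Ls(\R^N,\dd\mu)$.
\end{theorem}

\Proof
Let $\U_N[F]=0$. Denote by $T$ the operator of multiplication by $(1+|\by|^2)^{-1}$, and put $u=\U_N[TF]$.
By \eqref{transp} and \eqref{inter}, every test function $f$ satisfies
\[
\int u\,(H+1)f\;\dd^Nx=\int TF\cdot(1+|\by|^2)\,\V_N[f]\;\dd\mu=\int F\,\V_N[f]\;\dd\mu=0\,.
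\]
Thus $u\in L^2$ solves $(H+1)u=0$ weakly, and $u=0$ by Lemma \ref{L:schr}. So the closed subspace $\ker\U_N$
is stable under the bounded self-adjoint operator $T$, and hence under its spectral projections. It follows
that, for every $r>0$, the truncation $F_r$ of $F$ to the ball $|\by|\leq r$ lies in $\ker\U_N$.

Fix a non-zero $f\in\Cc(\R^N)$. For every symmetric polynomial $q$, the function $q\,\V_N[f]$ is again the
transform of a test function. Hence, by \eqref{transp},
\[
\int_{\R^N}q\,F_r\,\V_N[f]\;\dd\mu=0\,.
\]
The finite measure $F_r\V_N[f]\,\dd\mu$ is symmetric, so it annihilates all polynomials. As it has compact
support, it vanishes, by the Weierstrass theorem. The function $\V_N[f]$ is entire, and it is not identically
zero by Theorem \ref{T:iso}. It is therefore non-zero almost everywhere on $\R^N$. Thus $F_r=0$ for every $r$,
and $F=0$. \qed

We note that the extension is still given by \eqref{U} when $F$ lies in $L^1\cap L^2(\dd\mu)$. Indeed,
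induction on \eqref{rec} gives $\vp_{\by+s\one}(\bx)=\e^{is\ov{\bx}}\vp_{\by}(\bx)$ for real $s$. Together with
Proposition \ref{P:bound}, applied on the hyperplane $\ov{\by}=0$, this shows that $\vp_{\by}(\bx)$ is bounded
in $\by\in\R^N$, locally uniformly in $\bx$. So Fubini's theorem applies in \eqref{transp}.

\section*{Conclusion}

The unitarity of the Toda SoV transform follows from two properties of the Sklyanin measure. The first is that
it makes the operator $D^+(\la)$ symmetric, so that the spectral norm is invariant under the separation of one
particle. The second is the factorisation \eqref{cfun}, which computes this norm once the particle is free.
The first property replaces the exact integral evaluations of the earlier proofs. The second is used only
for bounded spectral parameters. It would be interesting to know whether the same argument applies to the $BC$
chain of \cite{BDK} and to $q$-deformed chains. We have not examined these cases.

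\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{L:ineq}
For $n\geq1$, $\bu\in\R^{n+1}$ and $\bv\in\R^n$,
\[
\sum_{a=1}^n\sum_{b=1}^{n+1}|u_b-v_a|-d(\bu)-d(\bv)\geq2\,\big(\|\bv\|_\infty-\|\bu\|_\infty\big)_+\,.
\]
\end{lemma}

\Proof
Let $k(t)$ and $l(t)$ be the numbers of entries of $\bu$ and of $\bv$ that are $\leq t$. The distance between
two points is the measure of the set of $t$ that separate them. So the left-hand side equals
\[
\int_\R\big[k(n-l)+l(n+1-k)-k(n+1-k)-l(n-l)\big]\,\dd t=\int_\R(k-l)(k-l-1)\,\dd t\,.
\]
The integrand is non-negative, because $k-l$ is an integer. It is at least $2$ if $\max_bu_b<t<\max_av_a$,
where $k-l\geq2$. It is also at least $2$ if $\min_av_a<t<\min_bu_b$, where $k-l\leq-1$. One of these two
intervals has length at least $(\|\bv\|_\infty-\|\bu\|_\infty)_+$. \qed

The second lemma is the classical reason why Schr\"odinger operators with non-negative potentials are
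essentially self-adjoint; compare \cite[Theorem X.28]{RS}.

\begin{lemma}\label{L:schr}
If $u\in L^2(\R^N)$ solves $(H+1)u=0$ in the sense of distributions, then $u=0$.
\end{lemma}

\Proof
By elliptic regularity, $u$ is smooth. Let $W\geq0$ be the potential in \eqref{H}. For real
$\chi\in\Cc(\R^N)$, integration by parts gives
\[
0=\Re\int\chi^2u^*\,(H+1)u\;\dd^Nx
=\|\nabla(\chi u)\|_{L^2}^2-\|u\nabla\chi\|_{L^2}^2+\int(W+1)\,\chi^2|u|^2\,\dd^Nx\,.
\]
Hence $\|\chi u\|_{L^2}\leq\|u\nabla\chi\|_{L^2}$. Take $\chi(\bx)=\chi_0(\bx/r)$ with $\chi_0(0)=1$, and let
$r\to\infty$. \qed

\end{document}
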